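# Higher-order fractional phase transitions: exact surface tension and arbitrary wells

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study multi-well energies perturbed by an anisotropic Gagliardo seminorm of order $k+s$. We prove compactness and $\Gamma$-convergence in every dimension, for vector-valued functions and every exponent $p$ with $(k+s)p>1$. Near its wells the potential is only assumed continuous. For quadratic seminorms acting componentwise we compute the surface tension exactly: it is the one-dimensional transition energy times the convex envelope of the $2(k+s)$-th root of the normalized Fourier symbol. For general anisotropic kernels only a cell formula and two-sided bounds were known. We deduce that planar profiles can fail to be optimal, and we find the exact threshold for ellipsoidal kernels.

## 1. Introduction

### 1.1 Setting

Fix integers $d,N\ge1$ and $k\ge0$, and numbers $s\in(0,1)$ and $p\in[1,\infty)$. Put $r=k+s$ and assume that $\gamma:=rp-1>0$. Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz open set.

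Let $|\cdot|$ be the Frobenius norm on $\mathbb R^N$-valued symmetric $k$-tensors. Let $\|\cdot\|_\omega$, $\omega\in S^{d-1}$, be any continuous family of norms on these tensors. Set
$$f_u(x,y)=\frac{\|\nabla^ku(y)-\nabla^ku(x)\|^p_{(y-x)/|y-x|}}{|y-x|^{d+sp}},\qquad E(u,D)=\iint_{D\times D}f_u\,dx\,dy,$$
$$F_\varepsilon(u,D)=\frac1\varepsilon\int_DW(u)\,dx+\varepsilon^{\gamma}E(u,D).$$
We put $F_\varepsilon(u,\Omega)=+\infty$ if $u\notin W^{r,p}(\Omega;\mathbb R^N)$. Our standing assumption is:

**(W)** $W:\mathbb R^N\to[0,\infty)$ is continuous, $Z=\{W=0\}$ is finite with at least two points, and $\liminf_{|z|\to\infty}W(z)>0$.

We write $G_\varepsilon$ for $F_\varepsilon$ when $d=1$ and $\|\cdot\|_\omega=|\cdot|$. For $a,b\in Z$ let
$$m_{ab}=m_{ba}=\inf\{G_1(v,\mathbb R):\ v\in W^{r,p}_{\rm loc}(\mathbb R;\mathbb R^N),\ v(-\infty)=a,\ v(+\infty)=b\}.$$

### 1.2 Known results

The following results concern $p=2$, $N=1$ and $Z=\{\pm1\}$. Write $m=m_{-1,1}$.

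Solci [10] treated $d=1$. If $W$ is bounded above and below by quadratic functions near the wells, then $G_\varepsilon$ $\Gamma$-converges to $m$ times the number of jumps. Earlier work covers $k=0$ [9] and kernels acting on the gradient [6].

The best result in higher dimension is due to Braides and Picerni [4]. They take $d\ge 2$, $k\ge1$, a norm $\|\cdot\|_*$ on $\mathbb R^d$, and
$$f_u(x,y)=|\nabla^ku(y)-\nabla^ku(x)|^2\,\|y-x\|_*^{-d-2s}.\tag{1}$$
They assume that $W(z)\ge\alpha(|z|-1)^2$, and that $W$ is monotone on each side of each well near it and on both half-lines $\pm z\ge1$. They prove $\Gamma$-convergence in $L^2$ to an anisotropic perimeter whose density is given by a cell formula.

They also bound this density from above by the energy of the best planar profile, and from below by a Fourier argument. They show that the two bounds agree for the Euclidean norm. For $s\ge\frac12$ the bounds also agree in those directions $\nu$ for which $\|\cdot\|_*$ is symmetric across $\nu^\perp$.

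### 1.3 New results

Let $a\ne b$ be wells and $\nu\in S^{d-1}$. A *cell function* is a map $U\in W^{r,p}_{\rm loc}(\mathbb R^d;\mathbb R^N)$ with two properties:

- $U$ is periodic with respect to a cubic lattice in $\nu^\perp$, with cell $P$ (a point if $d=1$).
- For some $R$, we have $U=a$ on $\{x\cdot\nu<-R\}$ and $U=b$ on $\{x\cdot\nu>R\}$.

It is *planar* if it depends only on $x\cdot \nu$. Define
$$e_U(x)=W(U(x))+\int_{\mathbb R^d}f_U(x,y)\,dy,\qquad \mathcal E(U)=\frac1{\mathcal H^{d-1}(P)}\int_{P+\mathbb R\nu}e_U\,dx,$$
and $\sigma_{ab}(\nu)=\inf_U\mathcal E(U)$. Let
$$F(u)=\int_{J_u}\sigma_{u^-u^+}(\nu_u)\,d\mathcal H^{d-1}\quad\text{if }u\in BV(\Omega;Z),$$
and $F(u)=+\infty$ otherwise.

For completely general norms we use a mild condition at infinity:

**(G)** $W(\lambda z+(1-\lambda)z')\le C(1+W(z)+W(z'))$ for all $z,z'$ and all $\lambda\in[0,1]$.

It holds if $W$ is comparable at infinity to $|z|^q$ for some $q\ge0$. It also holds if $N=1$ and $W$ is monotone near $\pm\infty$, and hence for all potentials of [4].

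**Theorem 1.** *Assume (W), and let $\varepsilon\to0$ along any sequence.*

*(i) If $\sup_\varepsilon F_\varepsilon(u_\varepsilon,\Omega)<\infty$, then a subsequence converges in measure to some $u\in BV(\Omega;Z)$.*

*(ii) Assume also (G). If $u_\varepsilon\to u$ in measure, then $\liminf F_\varepsilon(u_\varepsilon,\Omega)\ge F(u)$. Every $u\in BV(\Omega;Z)$ is the $L^p$ limit of a sequence with $F_\varepsilon(u_\varepsilon,\Omega)\to F(u)$.*

We solve the cell problem in three cases.

- **(a)** $p=2$ and $\|T\|_\omega^2=\sum_{i=1}^Nq_\omega(T^i)$, where the $q_\omega$ are positive definite quadratic forms on scalar symmetric $k$-tensors. This includes (1).
- **(b)** $1\le p\le2$, the norm does not depend on $\omega$, and for all unit vectors $e$ it satisfies $|T(e,\dots,e)|\le\|T\|$ and $\|c\otimes e^{\otimes k}\|=|c|$. This includes the Frobenius and operator norms.
- **(c)** $p$ is arbitrary, $d=1$ or $k=0$, and each $\|\cdot\|_\omega$ is a multiple of $|\cdot|$.

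In each case $\|c\otimes\xi^{\otimes k}\|_\omega=|c|\,n_\omega(\xi)$ for all $c\in\mathbb R^N$, for some function $n_\omega$. Set
$$\psi(\xi)=\Big(\frac12\int_{S^{d-1}}n_\omega(\xi)^p\,|\omega\cdot\xi|^{sp}\,d\omega\Big)^{1/(rp)}.$$
This function is even, continuous, 1-homogeneous and positive away from the origin. Its convex envelope $\psi^{**}$ is therefore a norm.

**Theorem 2.** *Assume only (W), and one of (a), (b), (c). Then*
$$\boxed{\ \sigma_{ab}(\nu)=m_{ab}\,\psi^{**}(\nu)\ }$$
*and the conclusions of Theorem 1(ii) hold without (G). The infimum of $\mathcal E$ over planar cell functions is $m_{ab}\psi(\nu)$. Thus planar profiles are optimal in the direction $\nu$ if and only if $\psi(\nu)=\psi^{**}(\nu)$.*

**Corollary 3.** *For the energies (1), with $d\ge2$ and $k\ge1$, the surface tension is $m_{ab}\psi^{**}$, where*
$$\psi(\xi)=|\xi|^{k/r}\Big(\frac12\int_{S^{d-1}}\frac{|\omega\cdot\xi|^{2s}}{\|\omega\|_*^{d+2s}}\,d\omega\Big)^{1/(2r)}.$$
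*Suppose that the unit ball of $\|\cdot\|_*$ is an ellipsoid whose longest and shortest axes have ratio $\lambda$. Then planar profiles are optimal in every direction if and only if*
$$\Big(\lambda-\frac1\lambda\Big)^2\le\frac{8(k+s)^2}{ks}.$$

Theorem 2 replaces the two-sided bounds of [4] by an identity, for every kernel and direction. Corollary 3 shows that the upper bound of [4] can be strict. Theorem 2 also removes from [10] and [4] every assumption on the potential beyond (W). For example, the wells may be infinitely flat, or $W$ may oscillate near them. Theorem 1 extends the convergence to all $p$, all tensor norms, vector-valued functions and several phases.

We do not claim the explicit formula outside (a)–(c), nor the convergence without (G) outside these cases.

**Methods.** We use the blow-up method of Fonseca and Müller [7] and De Giorgi's averaging over cut-off functions. A Fourier comparison with slices in the normal direction appears in [4]. There are two main new ingredients:

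- A gluing lemma, based on a decomposition of Calderón–Zygmund type, which needs no information on the shape of the wells.
- Slicing in the oblique direction of a subgradient of $\psi^{**}$, which gives a lower bound matching the convexified upper bound.

## 2. Preliminaries and compactness

Cubes are open and have any orientation, and $\lambda Q$ is the concentric dilate of $Q$. Write $\Delta g=g(y)-g(x)$. For integers $j\ge0$ put
$$[w]_{j,D}=\|\nabla^jw\|_{L^p(D)},\qquad [w]_{j+s,D}^p=\iint_{D\times D}\frac{|\Delta\nabla^jw|^p}{|x-y|^{d+sp}}\,dx\,dy.$$
We omit $D$ when $D=\mathbb R^d$. The quantities $E(w,D)$ and $[w]^p_{r,D}$ are comparable. The set of lower orders is
$$\Theta=\{j:0\le j\le k\}\cup\{j+s:0\le j<k\}.$$
Fix $M$ with $\inf_{|z|\ge M}W(z)>0$. The energy is monotone and superadditive in $D$, and it scales as
$$F_\varepsilon(u,x_0+\lambda D)=\lambda^{d-1}F_{\varepsilon/\lambda}(u(x_0+\lambda\,\cdot),D).\tag{2}$$

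We use the following standard facts (see [8]). On a cube, $W^{r,p}$ embeds compactly in $W^{k,p}$ and continuously in $L^q$ for some $q>p$. If $d=1$, it embeds compactly in $C^0$. If $Q$ is a cube or $\mathbb R^d$, then
$$\ell^\theta[w]_{\theta,Q}\le C_Q\big(\|w\|_{L^p(Q)}+\ell^r[w]_{r,Q}\big)\qquad(\theta\in\Theta,\ 0<\ell\le1).\tag{3}$$

The Leibniz rule gives
$$|\Delta\nabla^k(\varphi w)-\varphi(x)\Delta\nabla^kw|\le C\sum_{i=0}^k|\Delta\nabla^i\varphi|\,|\nabla^{k-i}w(y)|+C\sum_{i=1}^k|\nabla^i\varphi(x)|\,|\Delta\nabla^{k-i}w|.\tag{4}$$
Hence, for $O$ open and $\varphi\in C_c^\infty(O;[0,1])$,
$$E(\varphi w,\mathbb R^d)^{1/p}\le E(w,O)^{1/p}+C_{\varphi,O}\sum_{\theta\in\Theta}[w]_{\theta,O}.\tag{5}$$
Indeed, (4) handles $O\times O$. Any other pair contributes only if $|x-y|\ge\operatorname{dist}(\operatorname{supp}\varphi,\partial O)$.

**Lemma 4.** *(a) If $Q$ is a cube of side $\ell$ and $|w|\le H$ on at least half of $Q$, then*
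$$\ell^\theta[w]_{\theta,Q}\le C\big(H\ell^{d/p}+\ell^r[w]_{r,Q}\big)\qquad(\theta\in\Theta).$$
*(b) Fix a cube $Q$ and $\delta>0$. If $F_1(u,Q)$ is small enough, then $\|u-a\|_{W^{r,p}(Q)}\le\delta$ for some $a\in Z$.*

*Proof.* (a) By scaling and (3) we may take $\ell=1$ and $\theta=0$. If the claim fails, there are $w_n$ with $\|w_n\|_{L^p}=1$ and $H_n+[w_n]_{r,Q}\to0$. By (3), a subsequence converges in $W^{k,p}$. The limit is a polynomial of norm one that vanishes on half of $Q$, which is impossible.

(b) Let $F_1(u_n,Q)\to0$. By (a) with $H=M$, a subsequence converges in $W^{k,p}$. By Fatou's lemma the limit is a polynomial with values in $Z$, hence a constant $a\in Z$. Moreover $[u_n-a]_{r,Q}\to0$. ∎

Call $(u_\varepsilon)\subset W^{r,p}(A)$ a *bounded-energy sequence* in a cube $A$ if $\sup_\varepsilon F_\varepsilon(u_\varepsilon,A)<\infty$.

**Lemma 5.** *For such a sequence, $\varepsilon^\gamma[u_\varepsilon]^p_{\theta,A}\to0$ for all $\theta\in\Theta$. For each $c>0$, the pairs with $|x-y|\ge c$ contribute $o(1)$ to $F_\varepsilon(u_\varepsilon,A)$.*

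*Proof.* Divide $A$ into cubes of a fixed small side $\ell$. Since $|\{|u_\varepsilon|>M\}|\le C\varepsilon$, Lemma 4(a) eventually applies to all of them. Summing gives $\limsup\varepsilon^\gamma\|u_\varepsilon\|_{L^p(A)}^p\le C\ell^{rp}$, so the claim holds for $\theta=0$. By (3), $\limsup\varepsilon^\gamma[u_\varepsilon]_{\theta,A}^p\le C\ell^{(r-\theta)p}$ for every small $\ell$, which gives the other orders. The last assertion follows from the case $\theta=k$. ∎

**Proof of Theorem 1(i).** Tile $\mathbb R^d$ by cubes $Q$ of side $\varepsilon$, and consider those with $3Q\subset\Omega$. By (2), Lemma 4(b) and bounded overlap, all but $C_\delta\varepsilon^{1-d}F_\varepsilon(u_\varepsilon,\Omega)$ of them satisfy
$$\int_{3Q}|u_\varepsilon-a_Q|\,dx\le\delta\varepsilon^d\quad\text{for some }a_Q\in Z.\tag{6}$$
Fix $\delta_0$ smaller than half the least distance between wells. Put $\bar u_\varepsilon=a_Q$ on the cubes satisfying (6) with $\delta=\delta_0$, and let $\bar u_\varepsilon$ be a fixed well elsewhere.

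Two adjacent cubes satisfying (6) with $\delta=\delta_0$ have the same $a_Q$. So for $\Omega'\Subset\Omega$ and small $\varepsilon$ we have $|D\bar u_\varepsilon|(\Omega')\le CF_\varepsilon(u_\varepsilon,\Omega)$, with $C$ independent of $\Omega'$. A subsequence of $\bar u_\varepsilon$ therefore converges in $L^1$ to some $u\in BV(\Omega;Z)$, and
$$|Du|(\Omega)\le C\limsup F_\varepsilon(u_\varepsilon,\Omega).\tag{7}$$
Using (6) with any $\delta<\delta_0$ gives $\limsup\int_\Omega\min\{1,|u_\varepsilon-\bar u_\varepsilon|\}\le\delta|\Omega|$. Hence $u_\varepsilon\to u$ in measure. ∎

## 3. The gluing lemma

Fix a smooth nondecreasing function $\eta$ with $\eta=0$ on $(-\infty,0]$ and $\eta=1$ on $[1,\infty)$.

**Lemma 6.** *Assume (G). Let $(u_\varepsilon)$ and $(v_\varepsilon)$ be bounded-energy sequences in a cube $A$, and let $\rho\in C_c^\infty(A;[0,1])$. Let $O\subset A$ be an open set containing $K=\overline{\{0<\rho<1\}}$. Suppose that $u_\varepsilon-v_\varepsilon\to0$ in measure on $O$, and put*
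$$\Lambda=\limsup\big(F_\varepsilon(u_\varepsilon,O)+F_\varepsilon(v_\varepsilon,O)\big).$$
*Then there are smooth functions $\Phi_\varepsilon:A\to[0,1]$, equal to $\rho$ wherever $\rho\in\{0,1\}$, such that $\tilde u_\varepsilon=\Phi_\varepsilon u_\varepsilon+(1-\Phi_\varepsilon)v_\varepsilon$ has bounded energy in $A$ and*
$$F_\varepsilon(\tilde u_\varepsilon,D)\le F_\varepsilon(u_\varepsilon,D\cap\{\rho=1\})+F_\varepsilon(v_\varepsilon,D\cap\{\rho=0\})+C\Lambda+o(1)$$
*for every measurable $D\subset A$. The constant $C$ does not depend on $A$, $\rho$, $O$ or the sequences.*

*Proof.* We drop the index $\varepsilon$, and write $X\lesssim\Lambda$ for $X\le C\Lambda+o(1)$ with such a constant $C$. Take $\varphi\in C_c^\infty(O;[0,1])$ equal to $1$ on an open set $O'\supset K$. Let $w=\varphi(u-v)$, extended by zero. By (5), Lemma 5 and the choice of $M$,
$$\varepsilon^\gamma[w]_r^p\lesssim\Lambda,\qquad\varepsilon^\gamma\|w\|_{L^p}^p\to0,\qquad\varepsilon^{-1}|\{|w|>2M\}|\lesssim\Lambda.\tag{8}$$

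*Step 1: splitting $w$.* Tile $\mathbb R^d$ by cubes $Q$ of side $\varepsilon$. Call $Q$ *bad* if $\varepsilon^{rp-d}[w]^p_{r,3Q}>1$, or if $|w|>2M$ on more than half of $3Q$. Call it *good* otherwise. By (8), the number $n$ of bad cubes satisfies $\varepsilon^{d-1}n\lesssim\Lambda$.

Let $\chi_Q\in C_c^\infty(2Q;[0,1])$ be a partition of unity made of rescaled translates of one function. Put
$$\chi=\sum_{Q\text{ bad}}\chi_Q,\qquad B=\bigcup_{Q\text{ bad}}2Q,\qquad g=(1-\chi)w=\sum_{Q\text{ good}}\chi_Qw.$$
Then $\varepsilon^{-1}|B|\lesssim\Lambda$. By Lemma 4(a) and (5), the functions $(\chi_Qw)(\varepsilon\,\cdot)$ with $Q$ good have norm at most $C$ in $W^{r,p}(\mathbb R^d)$. So $g(\varepsilon\,\cdot)$ has $W^{r,p}$ norm at most $C$ on every cube of side $3$. This has two consequences.

First, $g$ is bounded in $L^q$ for some $q>p$. Since $g$ is supported in $A$ and $|g|\le|w|\to0$ in measure, we get $\|g\|_{L^p}\to0$.

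Second, every tile $Q$ satisfies
$$\int_{2Q}\int_{\mathbb R^d}\frac{|\Delta\nabla^kg|^p}{|x-y|^{d+sp}}\,dy\,dx\le C\varepsilon^{d-rp}.$$
For $y\in3Q$ this is the local seminorm bound. For $y\notin3Q$ it follows from the local $L^p$ bounds on $\nabla^kg$ and $\sum_{j\in\mathbb Z^d}(1+|j|)^{-d-sp}<\infty$. Since $g=w$ outside $B$, we obtain $[g]_r^p\le[w]_r^p+Cn\varepsilon^{d-rp}$, and thus $\varepsilon^\gamma[g]_r^p\lesssim\Lambda$.

Applying (3) with $\ell=\varepsilon$, and then with $\ell=\varepsilon^{\gamma/(rp)}$, gives
$$\varepsilon^{\theta p}[g]_\theta^p\to0\quad(\theta\in\Theta),\qquad\varepsilon^\gamma[g]_k^p=O(\varepsilon^{\gamma s/r}).\tag{9}$$
The other part $\chi w=w-g$ satisfies the first two estimates in (8). By (3), $\varepsilon^\gamma[\chi w]^p_\theta\to0$ for $\theta\in\Theta$. So (5) gives
$$\varepsilon^\gamma[\rho\chi w]_r^p\lesssim\Lambda.\tag{10}$$

*Step 2: cutting off $g$ in a thin layer.* For $0<t<\frac12$ and $\varepsilon<\frac12$, let
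$$\eta_t=\eta\big((\rho-t)/\varepsilon\big),\qquad L_t=\{t<\rho<t+\varepsilon\}.$$
For $1\le i\le k+1$ we have $|\nabla^i\eta_t|\le C_\rho\varepsilon^{-i}1_{L_t}$, and so
$$\int|\nabla^i\eta_t(x)|^p\,dt\le C_\rho\varepsilon^{1-ip}.\tag{11}$$
Integration along segments gives $\int|\Delta\nabla^i\eta_t|^pdt\le C_\rho|x-y|^p\varepsilon^{1-(i+1)p}$ for $0\le i\le k$. We use this when $|x-y|\le\varepsilon$. When $|x-y|>\varepsilon$ we use (11) for $i\ge1$, and for $i=0$ we use
$$\int|\Delta\eta_t|^p\,dt\le|\Delta\rho|\le C_\rho\min\{1,|x-y|\}.$$
It follows that
$$\sup_y\iint\frac{|\Delta\nabla^i\eta_t|^p}{|x-y|^{d+sp}}\,dx\,dt\le C_\rho\big(\varepsilon^{1-(i+s)p}+1_{\{i=0\}}|\log\varepsilon|\big).$$
Together with (4), (11) and (9), this yields
$$\int_0^{1/2}\varepsilon^\gamma[\eta_tg]_r^p\,dt\le C\varepsilon^\gamma[g]_r^p+C_\rho\Big(\sum_{\theta\in\Theta}\varepsilon^{\theta p}[g]_\theta^p+|\log\varepsilon|\,\varepsilon^\gamma[g]_k^p\Big)\lesssim\Lambda.$$

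Next let $W^*(x)=\max_{0\le\lambda\le1}W(\lambda u(x)+(1-\lambda)v(x))$. On $O$, both $u-v$ and $\operatorname{dist}(v,Z)$ tend to zero in measure. Hence so does $W^*$, by continuity of $W$. By (G), $W^*$ is equi-integrable. Therefore
$$\int_0^{1/2}\frac1\varepsilon\int_{L_t}W^*\,dx\,dt\le\int_OW^*\,dx\to0.$$
We can thus choose $t=t_\varepsilon$ such that
$$\varepsilon^\gamma[\eta_tg]_r^p+\frac1\varepsilon\int_{L_t}W^*\,dx\lesssim\Lambda.\tag{12}$$

*Step 3: conclusion.* Set $\Phi=\chi\rho+(1-\chi)\eta_t$. Then $\Phi=\rho$ wherever $\rho\in\{0,1\}$, and
$$\tilde u=v+\rho\chi w+\eta_tg+\rho(1-\varphi)(u-v).$$
The last term vanishes on $O'$. By (5), Lemma 5, (10) and (12), $\varepsilon^\gamma E(\tilde u,A)$ is bounded and $\varepsilon^\gamma E(\tilde u,O')\lesssim\Lambda$.

Outside $B\cup L_t$ we have $\Phi\in\{0,1\}$. Using (G) on $B$, we get
$$\frac1\varepsilon\int_{O'}W(\tilde u)\le\frac C\varepsilon\int_O\big(W(u)+W(v)\big)+\frac{C|B|}\varepsilon+\frac1\varepsilon\int_{L_t}W^*\lesssim\Lambda.$$
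So $\tilde u$ has bounded energy in $A$, and $F_\varepsilon(\tilde u,O')\lesssim\Lambda$.

Choose $c>0$ so that the $c$-neighbourhood of $K$ lies in $O'$. Two points at distance less than $c$ lie both in $\{\rho=1\}$, both in $\{\rho=0\}$, or both in $O'$. All other pairs contribute $o(1)$ by Lemma 5. This proves the estimate. ∎

## 4. Proof of Theorem 1(ii)

### 4.1 The cell problem

Let $u^{ab}_\nu$ equal $a$ on $\{x\cdot\nu<0\}$ and $b$ on $\{x\cdot\nu>0\}$. Let $U$ be a cell function with $\mathcal E(U)<\infty$. Then $U(\cdot/\varepsilon)\to u^{ab}_\nu$ in $L^p_{\rm loc}$. By periodicity, the measures $\varepsilon^{-1}e_U(x/\varepsilon)\,dx$ converge weakly\* to $\mathcal E(U)\,\mathcal H^{d-1}|_{\nu^\perp}$. Hence, for bounded measurable $D$,
$$\limsup F_\varepsilon(U(\cdot/\varepsilon),D)\le\mathcal E(U)\,\mathcal H^{d-1}(\overline D\cap\nu^\perp).\tag{13}$$
By (7), it follows that $\sigma_{ab}(\nu)>0$.

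The cell function $U_0(x)=a+(b-a)\eta(x\cdot\nu)$ has finite energy. Indeed, polar coordinates bound its nonlocal part by $C[\eta]^p_{r,\mathbb R}$, which is finite because $rp>1$.

Composing a cell function with a rotation close to the identity changes $\mathcal E$ by a factor uniformly close to $1$. Thus $\sigma_{ab}$ is continuous. Clearly $\sigma_{ab}(\nu)=\sigma_{ba}(-\nu)$.

### 4.2 Lower bound

Let $Q$ be a unit cube centred at $0$ with two faces orthogonal to $\nu$. A *flat sequence of density $\vartheta$* is a bounded-energy sequence in $Q$ that converges in measure to $u^{ab}_\nu$ and satisfies
$$\limsup F_\varepsilon(u_\varepsilon,D)\le\vartheta\,\mathcal H^{d-1}(\overline D\cap\nu^\perp)\quad\text{for all measurable }D\subset Q.$$

**Lemma 7.** *Assume only (W). If every flat sequence satisfies $\vartheta\ge\sigma_{ab}(\nu)$, then the lower bound of Theorem 1(ii) holds.*

*Proof.* Let $u_\varepsilon\to u$ in measure. We may assume that $F_\varepsilon(u_\varepsilon,\Omega)$ has a finite limit, so that $u\in BV(\Omega;Z)$. We may also assume that the measures with density
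$$\varepsilon^{-1}W(u_\varepsilon(x))+\varepsilon^\gamma\int_\Omega f_{u_\varepsilon}(x,y)\,dy$$
converge weakly\* to a measure $\mu$. Let $\vartheta$ be the density of $\mu$ with respect to $\mathcal H^{d-1}|_{J_u}$.

By rectifiability and differentiation of measures [2, Chapters 2–3], for $\mathcal H^{d-1}$-a.e. $x_0\in J_u$ we have, as $\lambda\to0$,
$$u(x_0+\lambda\,\cdot)\to u^{ab}_\nu\ \text{ in }L^1_{\rm loc},\qquad\lambda^{1-d}\mu(x_0+\lambda\,\cdot)\overset{*}{\rightharpoonup}\vartheta(x_0)\,\mathcal H^{d-1}|_{\nu^\perp}.$$
Here $(a,b,\nu)=(u^-,u^+,\nu_u)(x_0)$. By (2), a diagonal sequence of the functions $u_\varepsilon(x_0+\lambda\,\cdot)$, with parameter $\varepsilon/\lambda\to0$, is flat of density $\vartheta(x_0)$. Therefore
$$\lim F_\varepsilon(u_\varepsilon,\Omega)\ge\mu(\Omega)\ge\int_{J_u}\vartheta\,d\mathcal H^{d-1}\ge F(u).\qquad∎$$

Now assume (G), and let $(u_\varepsilon)$ be flat of density $\vartheta$. Put $v_\varepsilon=U_0(\cdot/\varepsilon)$. For small $\delta>0$, apply Lemma 6 with $\rho$ supported in $(1-\delta)Q$ and equal to $1$ on $(1-2\delta)Q$, and with $O=Q\setminus(1-3\delta)\overline Q$. By flatness and (13),
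$$\limsup F_\varepsilon(\tilde u_\varepsilon,Q)\le\vartheta+C(1+\vartheta)\delta.$$

Let $S=(Q\cap\nu^\perp)+\mathbb R\nu$. Extend $\tilde u_\varepsilon-v_\varepsilon$ by zero to $S$ and then periodically to $\mathbb R^d$, and call the result $g_\varepsilon$. Then $U_\varepsilon=(v_\varepsilon+g_\varepsilon)(\varepsilon\,\cdot)$ is a cell function. With $X=(S\times\mathbb R^d)\setminus(Q\times Q)$ and $\varepsilon$ small,
$$\mathcal E(U_\varepsilon)\le F_\varepsilon(\tilde u_\varepsilon,Q)+C\varepsilon^\gamma\iint_X(f_{v_\varepsilon}+f_{g_\varepsilon}).$$

The term with $f_{v_\varepsilon}$ tends to zero. To see this, substitute $x=x'+\varepsilon t\nu$ and $y=x+\varepsilon h$, with $x'\in Q\cap\nu^\perp$. The integrand becomes a fixed integrable function times $1_X(x,y)$, and this indicator tends to zero pointwise.

On $X$, the function $f_{g_\varepsilon}$ vanishes unless $|x-y|\ge\delta/2$. By periodicity, its contribution is at most $C_\delta\varepsilon^\gamma[g_\varepsilon]^p_{k,Q}$. This tends to zero by Lemma 5.

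Thus $\sigma_{ab}(\nu)\le\vartheta+C(1+\vartheta)\delta$. Letting $\delta\to0$ and applying Lemma 7 proves the lower bound.

### 4.3 Upper bound

Let $F''$ be the $\Gamma$-limsup of $F_\varepsilon(\cdot,\Omega)$ in $L^p(\Omega)$. It is lower semicontinuous, and we must show that $F''\le F$. Fix a cube $A\Supset\Omega$.

*Polyhedral functions.* Suppose that the jump set of $u\in BV_{\rm loc}(\mathbb R^d;Z)$ is, up to a null set, a finite union $\Sigma$ of closed $(d-1)$-simplices. We claim that
$$F''(u)\le\int_{J_u\cap\overline\Omega}\sigma_{u^-u^+}(\nu_u)\,d\mathcal H^{d-1}.\tag{14}$$

Let $v_\varepsilon$ be a standard mollification of $u$ at scale $\varepsilon$, and let $\tau(x)=\operatorname{dist}(x,\Sigma)$. We have $|\Delta\nabla^kv_\varepsilon|\le C\varepsilon^{-k}\min\{1,|x-y|/\varepsilon\}$.

If $\tau(x)\ge2\varepsilon$, then $W(v_\varepsilon(x))=0$, and $f_{v_\varepsilon}(x,y)\neq0$ requires $|x-y|\ge\tau(x)/2$. For $k\ge1$ it also requires $\tau(y)\le\varepsilon$. Hence, for all $x$,
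$$\frac{W(v_\varepsilon(x))}\varepsilon+\varepsilon^\gamma\int f_{v_\varepsilon}(x,y)\,dy\le\frac{C_u}\varepsilon\Big(1+\frac{\tau(x)}\varepsilon\Big)^{-\beta},$$
where $\beta=sp$ if $k=0$ and $\beta=1+sp$ if $k\ge1$. In both cases $\beta>1$. So the right side tends to zero locally uniformly off $\Sigma$, and its integral over any ball of radius $R$ is at most $C_uR^{d-1}$. Consequently
$$\limsup F_\varepsilon(v_\varepsilon,D)\le C_u\mathcal H^{d-1}(\Sigma\cap\overline D)\qquad(D\subset A).\tag{15}$$

Fix $\delta\in(0,1)$. By Vitali's theorem there are finitely many balls $B_i\Subset A$, with centres $x_i\in\Sigma$ and disjoint closures, such that:

- near $\overline B_i$, the set $\Sigma$ is a hyperplane and $u=u^{a_ib_i}_{\nu_i}(\cdot-x_i)$;
- $\mathcal H^{d-1}(\Sigma\cap\overline\Omega\setminus\bigcup_iB_i)<\delta$.

Take concentric balls $B_i'\Subset B_i$ with $\sum_i\mathcal H^{d-1}(\Sigma\cap\overline B_i\setminus B_i')<\delta$. Take cell functions $U_i$ with $\mathcal E(U_i)\le\sigma_{a_ib_i}(\nu_i)+\delta$.

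Starting from $v_\varepsilon$, glue in $U_i((\cdot-x_i)/\varepsilon)$ by Lemma 6, one ball at a time. Use $\rho_i\in C_c^\infty(B_i;[0,1])$ equal to $1$ near $\overline{B_i'}$, and $O_i=B_i\setminus\overline{B_i'}$. The resulting sequence converges to $u$ in $L^p$, because in each ball it is a pointwise convex combination of two sequences that do. By (13) and (15), the limsup of its energy in $\Omega$ is at most
$$\sum_i\mathcal E(U_i)\,\mathcal H^{d-1}(\Sigma\cap\overline B_i\cap\overline\Omega)+C_u\delta.$$
Letting $\delta\to0$ proves (14).

*General functions.* We use the density theorem of Braides, Conti and Garroni [3]. On a bounded Lipschitz set $\Omega'$, every $u\in BV(\Omega';Z)$ is an $L^1$ limit of functions $u_n\in BV(\Omega';Z)$ with polyhedral jump sets. Moreover, the surface energies of $u_n$ converge to that of $u$ for any given continuous integrand.

Extend $u\in BV(\Omega;Z)$ to a $Z$-valued $BV_{\rm loc}$ function with $|Du|(\partial\Omega)=0$. This is possible because $\Omega$ is Lipschitz (see [3]). Apply the density theorem on a smooth bounded set $\Omega'\Supset\Omega$. Redefine $u_n$ as a constant well outside a finite union of cubes that contains $\overline\Omega$ and is compactly contained in $\Omega'$. Then (14) and lower semicontinuity give
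$$F''(u)\le\int_{J_u\cap\Omega'}\sigma_{u^-u^+}(\nu_u)\,d\mathcal H^{d-1}.$$
Shrinking $\Omega'$ to $\overline\Omega$ gives $F''(u)\le F(u)$. Theorem 1 is proved. ∎

## 5. The one-dimensional problem

From now on we assume only (W).

**Lemma 8.** *(i) The infimum $m_{ab}$ is unchanged if the profiles are required to be constant near $-\infty$ and near $+\infty$.*

*(ii) $m_{ab}\le m_{ac}+m_{cb}$ for all wells $a,b,c$.*

*(iii) Let $I$ be a bounded interval. Suppose that $v_\varepsilon$ converges in measure on $I$ to a step function with a single jump, from $a$ to $b$. Then $\liminf G_\varepsilon(v_\varepsilon,I)\ge m_{ab}$.*

*Proof.* (i) Let $v$ be a profile of finite energy and put $w=v(T+\cdot)-b$. Then
$$\Lambda_T:=\sup_{(-1,\infty)}|w|^p+[w]^p_{r,(-1,\infty)}\to0\quad\text{as }T\to\infty.$$
Split the pairs $x<y$ at $x=-1$ when $0<y<2$, and at $x=1$ when $y\ge2$. This gives
$$[\eta w]_r^p\le[w]^p_{r,(1,\infty)}+C\|w\|^p_{W^{r,p}(-1,2)}+C\int_2^\infty\frac{|w^{(k)}(y)|^p}{y^{sp}}\,dy.$$
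By Lemma 4(a), the second term is at most $C\Lambda_T$, and
$$\int_R^{2R}\frac{|w^{(k)}|^p}{y^{sp}}\,dy\le C\Big(R^{-\gamma}\sup_{(R,2R)}|w|^p+[w]^p_{r,(R,2R)}\Big).$$
Summing over $R=2,4,8,\dots$ gives $[\eta w]_r^p\le C\Lambda_T$.

The function $v_T=v-(\eta w)(\cdot-T)$ equals $v$ on $(-\infty,T]$ and $b$ on $[T+1,\infty)$. On $[T,T+1]$, $W(v_T)$ tends to zero uniformly. Hence $G_1(v_T,\mathbb R)\to G_1(v,\mathbb R)$. The other end is treated in the same way.

(ii) Take profiles $V_1$ from $a$ to $c$ and $V_2$ from $c$ to $b$, as in (i). Let $V=V_1+V_2(\cdot-R)-c$. For large $R$ the potential energies add. The quotient $\Delta V^{(k)}/|x-y|^{s+1/p}$ is the sum of two fixed $L^p(\mathbb R^2)$ functions, one of them translated by $(R,R)$. Thus $[V]_r^p\to[V_1]_r^p+[V_2]_r^p$ as $R\to\infty$.

(iii) We may assume that the energies converge to a finite limit. Put $V_\varepsilon=v_\varepsilon(\varepsilon\,\cdot)$, and let $\delta_0$ be as in Section 2. Call an integer $n$ with $(n-1,n+1)\subset I/\varepsilon$ *regular* if $V_\varepsilon$ stays within $\delta_0$ of one well on that interval. Consecutive regular integers have the same well. By Lemma 4(b) and the embedding in $C^0$, the number of irregular integers is bounded.

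Pass to a subsequence along which this number is constant, each point $\varepsilon n$ with $n$ irregular converges, and each gap between irregular integers is constant or diverges. Shrink $I$ slightly so that none of the limit points is an endpoint. The irregular integers now form $L$ clusters of bounded diameter. Their distances from one another and from the ends of $I/\varepsilon$ diverge.

Along a further subsequence, the wells $a_0,\dots,a_L$ on the complementary stretches do not depend on $\varepsilon$. Convergence in measure gives $a_0=a$ and $a_L=b$.

Translate $V_\varepsilon$ so that the $i$-th cluster starts at the origin. Since $|\{|V_\varepsilon|>M\}|\le C$, Lemma 4(a) on long intervals bounds these translates in $W^{r,p}_{\rm loc}$. A subsequence converges locally uniformly and in $W^{k,p}_{\rm loc}$ to some $V^i$. Superadditivity and Fatou's lemma give
$$\sum_{i=1}^LG_1(V^i,\mathbb R)\le\liminf G_\varepsilon(v_\varepsilon,I).$$
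The energy of $V^i$ on $(t-1,t+1)$ tends to zero as $|t|\to\infty$. By Lemma 4(b), $\operatorname{dist}(V^i(t),Z)\to0$. Hence $V^i(-\infty)=a_{i-1}$ and $V^i(+\infty)=a_i$. The sum is therefore at least $\sum_im_{a_{i-1}a_i}$, which is at least $m_{ab}$ by (ii). ∎

## 6. Proof of Theorem 2

### 6.1 A sharp slicing inequality

For $\zeta\in\mathbb R^d\setminus\{0\}$ and $e=\zeta/|\zeta|$, put
$$S_\zeta(w)=|\zeta|^{rp}\int_{e^\perp}[\,t\mapsto w(y+te)\,]^p_{r,\mathbb R}\,dy.$$
Recall that for $w\in W^{k,p}$, the $k$-th derivative of almost every slice is the slice of $\partial_e^kw$.

**Lemma 9.** *In each of the cases (a), (b), (c), and for each $\nu\in S^{d-1}$, there is a probability measure $\pi$ on $\mathbb R^d\setminus\{0\}$ such that*
$$\int|\zeta\cdot\nu|\,d\pi(\zeta)\ge\psi^{**}(\nu),\qquad\int S_\zeta(w)\,d\pi(\zeta)\le E(w,\mathbb R^d)$$
*for all compactly supported $w\in W^{r,p}(\mathbb R^d;\mathbb R^N)$.*

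*Proof.* (a) Let $c_s=\int_{\mathbb R}|e^{it}-1|^2|t|^{-1-2s}dt$. Polar coordinates give
$$\int_{\mathbb R^d}q_{h/|h|}(\xi^{\otimes k})\frac{|e^{ih\cdot\xi}-1|^2}{|h|^{d+2s}}\,dh=c_s\psi(\xi)^{2r}.\tag{16}$$
By Plancherel's theorem, with the unitary Fourier transform,
$$E(w,\mathbb R^d)=c_s\int\psi(\xi)^{2r}|\hat w|^2\,d\xi,\qquad S_\zeta(w)=c_s\int|\zeta\cdot\xi|^{2r}|\hat w|^2\,d\xi.$$
Let $\zeta$ be a subgradient of the norm $\psi^{**}$ at $\nu$. Then $\zeta\cdot\nu=\psi^{**}(\nu)$, and $|\zeta\cdot\xi|\le\psi^{**}(\xi)\le\psi(\xi)$ for all $\xi$. Take $\pi=\delta_\zeta$.

(b) Here $\psi(\xi)=\kappa^{1/(rp)}|\xi|$, with $\kappa=\frac12\int_{S^{d-1}}|\omega_1|^{sp}d\omega$. Take $\pi=\delta_\zeta$ with $\zeta=\kappa^{1/(rp)}\nu$, and let $g=\partial_\nu^kw$. Since $\|\Delta\nabla^kw\|\ge|\Delta g|$, it suffices to prove that
$$\int_{\mathbb R^d}\frac{\|g(\cdot+h)-g\|_{L^p}^p}{|h|^{d+sp}}\,dh\ge\kappa\int_{\mathbb R}\frac{\|g(\cdot+t\nu)-g\|_{L^p}^p}{|t|^{1+sp}}\,dt.\tag{17}$$
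As $sp<2$ and $|\xi|\ge|\xi\cdot\nu|$, Plancherel's theorem gives, for every $H\in L^2$,
$$\int_{\mathbb R^d}\frac{\|H(\cdot+h)-H\|_{L^2}^2}{|h|^{d+sp}}\,dh\ge\kappa\int_{\mathbb R}\frac{\|H(\cdot+t\nu)-H\|_{L^2}^2}{|t|^{1+sp}}\,dt.$$
For $p=2$, take $H=g$. For $p<2$, take $H=e^{i\tau\cdot g}-1$ with $\tau\in\mathbb R^N$, and integrate against $|\tau|^{-N-p}d\tau$. Then (17) follows from the classical Lévy–Schoenberg formula
$$\int_{\mathbb R^N}|e^{i\tau\cdot z}-1|^2|\tau|^{-N-p}\,d\tau=c_{N,p}|z|^p,\qquad0<c_{N,p}<\infty.$$

(c) Write $\|\cdot\|_\omega=n(\omega)|\cdot|$. Since $k=0$ or $d=1$, polar coordinates give
$$E(w,\mathbb R^d)=\frac12\int_{S^{d-1}}n(\omega)^pS_\omega(w)\,d\omega,\qquad\psi(\nu)^{rp}=\frac12\int_{S^{d-1}}n(\omega)^p|\omega\cdot\nu|^{rp}\,d\omega.$$
Let $\pi$ be the image of the probability measure $\frac12n(\omega)^p\big(|\omega\cdot\nu|/\psi(\nu)\big)^{rp}d\omega$ under the map $\omega\mapsto\psi(\nu)\,\omega/|\omega\cdot\nu|$. Then $|\zeta\cdot\nu|=\psi(\nu)$ for $\pi$-a.e. $\zeta$, and $\int S_\zeta(w)\,d\pi=E(w,\mathbb R^d)$. ∎

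### 6.2 Lower estimate

Let $(u_\varepsilon)$ be a flat sequence of density $\vartheta$. Passing to a subsequence, we may assume that it converges almost everywhere. Let $Q'=(1-\delta)Q$, and let $\varphi\in C_c^\infty(Q;[0,1])$ equal $1$ on $Q'$. By (5) and Lemma 5,
$$\varepsilon^\gamma E(u_\varepsilon,Q)\ge\varepsilon^\gamma E(\varphi u_\varepsilon,\mathbb R^d)-o(1).$$
The cut-off enters only the seminorm, so (G) is not needed.

Put $I_{y,e}=\{t:y+te\in Q'\}$. Lemma 9 and Fubini's theorem give
$$F_\varepsilon(u_\varepsilon,Q)\ge\int|\zeta|\int_{e^\perp}G_{|\zeta|\varepsilon}\big(u_\varepsilon(y+\cdot\,e),I_{y,e}\big)\,dy\,d\pi(\zeta)-o(1).$$
The lines of direction $e$ that cross $Q'\cap\nu^\perp$ have measure $|e\cdot\nu|(1-\delta)^{d-1}$. Lemma 8(iii) applies on almost all of them. By Fatou's lemma,
$$\vartheta\ge(1-\delta)^{d-1}m_{ab}\int|\zeta\cdot\nu|\,d\pi.$$
Letting $\delta\to0$, we obtain
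$$\vartheta\ge m_{ab}\psi^{**}(\nu).\tag{18}$$
By (13), each cell function $U$ of finite energy generates a flat sequence of density $\mathcal E(U)$. Hence $\sigma_{ab}\ge m_{ab}\psi^{**}$.

### 6.3 Upper estimate

For a planar cell function $U(x)=V(x\cdot\nu/\ell)$, polar coordinates give
$$\mathcal E(U)=\ell\int_{\mathbb R}W(V)\,dt+\ell^{1-rp}\psi(\nu)^{rp}[V]^p_{r,\mathbb R}.$$
With $\ell=\psi(\nu)$ this equals $\psi(\nu)G_1(V,\mathbb R)$. Every planar cell function can be written in this way. By Lemma 8(i), the planar infimum is $m_{ab}\psi(\nu)$. In particular $\sigma_{ab}\le m_{ab}\psi$, and so $m_{ab}>0$.

For $R>M$ define
$$W_R(z)=W(z)+\eta(|z|-R)\max_{|z'|\le|z|}W(z').$$
This potential satisfies (W) with the same wells, dominates $W$, and equals $W$ on $\{|z|\le R\}$. It also satisfies (G), because $|z'|\le|z|$ implies $W_R(z')\le C_R+2W_R(z)$. Let $\sigma^R_{ab}$ and $m^R_{ab}$ be the corresponding quantities. Every one-dimensional profile is bounded, so $m^R_{ab}\to m_{ab}$ as $R\to\infty$.

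By Theorem 1, the surface energy with density $\sigma^R$ is a $\Gamma$-limit. It is therefore lower semicontinuous in $L^1$, in particular on $\{a,b\}$-valued functions. If an anisotropic perimeter with continuous integrand is lower semicontinuous in $L^1$, then the 1-homogeneous extension of its integrand is convex ([1]; [2, Chapter 5]). So the inequality $\sigma^R_{ab}\le m^R_{ab}\psi$ improves to
$$\sigma^R_{ab}\le m^R_{ab}\psi^{**}.$$

Since $W\le W_R$, we have $\sigma_{ab}\le\sigma^R_{ab}$ and $F''(u)\le\int_{J_u}\sigma^R_{u^-u^+}(\nu_u)\,d\mathcal H^{d-1}$. Letting $R\to\infty$ and using Section 6.2, we get $\sigma_{ab}=m_{ab}\psi^{**}$ and $F''\le F$. The lower bound follows from (18) and Lemma 7. Theorem 2 is proved. ∎

## 7. Proof of Corollary 3

The first assertion is case (a) with $q_\omega(T)=\|\omega\|_*^{-d-2s}|T|^2$.

Let $\|h\|_*=|L^{-1}h|$, where $L$ is symmetric and positive definite and its extreme eigenvalues have ratio $\lambda$. The substitution $h=Lh'$ in (16) gives
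$$\psi(\xi)=c\,|\xi|^{1-\alpha}|L\xi|^\alpha,\qquad\alpha=s/r\in(0,1),\quad c>0.$$
By Theorem 2, we must decide when $\psi$ is convex. This can be tested on two-dimensional subspaces.

On the unit circle of such a subspace, with a suitable angle $t$, the function $\psi$ is proportional to $g=q^{\alpha/2}$, where $q=1+\mu\cos2t$. Here $0\le\mu\le\mu_*:=(\lambda^2-1)/(\lambda^2+1)$. The value $\mu_*$ occurs on the plane of the two extreme axes.

Convexity on the subspace means $g''+g\ge0$. Using $q''=-4(q-1)$ and $(q')^2=4(\mu^2-(q-1)^2)$, we find
$$g''+g=q^{\alpha/2-2}\Big[(1-\alpha^2)q^2-2\alpha(1-\alpha)q+\alpha(2-\alpha)(1-\mu^2)\Big].$$
As a function of $q\in\mathbb R$, the bracket is smallest at $q_0=\alpha/(1+\alpha)$. Its minimum is negative exactly when
$$1-\mu^2<\frac{\alpha(1-\alpha)}{(1+\alpha)(2-\alpha)}.\tag{19}$$
In that case $1-\mu\le1-\mu^2<q_0<1$, so $q(t)$ does take the value $q_0$. Therefore $\psi$ is nonconvex exactly when (19) holds for $\mu=\mu_*$. Finally,
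$$\frac1{1-\mu_*^2}=1+\frac14\Big(\lambda-\frac1\lambda\Big)^2,\qquad\frac{(1+\alpha)(2-\alpha)}{\alpha(1-\alpha)}=1+\frac{2r^2}{ks}.$$
So $\psi$ is nonconvex exactly when $(\lambda-1/\lambda)^2>8r^2/(ks)$. ∎
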